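\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cO}{{\cal O}}
\newcommand{\I}{{\cal I}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\ra}{\rightarrow}
\newcommand{\rank}{\mathop{\rm rank}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\len}{\mathop{\rm length}}
\newtheorem{ther}{Theorem}[section]
\newtheorem{prop}[ther]{Proposition}
\newtheorem{cor}[ther]{Corollary}
\newtheorem{defn}[ther]{Definition}
\newtheorem{rmk}[ther]{Remark}
\newenvironment{pf}{\noindent{\bf Proof:}}{\hfill$\Box$\vskip .2in}

\title{The Hilbert Schemes of Curves of Degree at Most Seven in $\PP^n$ are Connected}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the Hilbert scheme $H_n(d,g)$ of locally Cohen-Macaulay
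curves of degree $d$ and genus $g$ in $\PP^n$ is connected, if nonempty,
for every $n\geq 3$, every $g$ and every $d\leq 7$. The ground field has
characteristic zero, or any characteristic when $d\leq 4$. The proof does
not list the irreducible components. It uses weighted degenerations to join
a general member of any component to a curve in a double plane.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Hartshorne \cite{H1} proved that any two subschemes of $\PP^n$ with the same
Hilbert polynomial are joined by a chain of flat families. For curves, his
chains pass through schemes with embedded and isolated points.
Martin-Deschamps and Perrin \cite{MDP} asked whether such points can be
avoided in $\PP^3$. The question makes sense in every $\PP^n$: is the Hilbert
scheme $H_n(d,g)$ of locally Cohen-Macaulay curves of degree $d$ and
arithmetic genus $g$ connected?

For $n=3$, Nollet \cite{N1} proved connectedness in degree three, and Nollet
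and Schlesinger \cite{NS} in degree four. It also holds for
$g\geq\binom{d-3}{2}-1$ \cite{N2,AA,Sa}; see \cite{H3} for a survey. These
proofs begin by finding all the irreducible components, whose number is
unbounded as $g\ra-\infty$ even for $d=3$. Without such a list, Lella and
Schlesinger \cite{LS} joined curves on smooth quadrics to extremal curves,
and Hartshorne, Lella and Schlesinger \cite{HLS} did so for all smooth
connected space curves. For $n>3$, curves of degree two and ropes on a line
were treated by Nagel, Notari and Spreafico \cite{NNS}.

Here we show that {\em $H_n(d,g)$ is connected for all $n\geq 3$, all $g$ and
all $d\leq 7$} (theorem \ref{main}). This extends the theorems of \cite{N1}
and \cite{NS} both in the degree and in the dimension of the ambient space.

We regard a curve as a bundle of algebras over $\PP^1$ and move it in three
ways. The first is passage to an initial ideal for a weight vector. This idea
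is taken from \cite{LS,HLS}, where a weight adapted to extremal curves is
used. We need several weights, chosen according to the hyperplane sections of
the curve. The second is to vary the surjection which defines a curve in terms
of a subcurve, as in the constructions of multiple lines in \cite{BF,N1}. The
third is to change the embedding. The chains so obtained end in a double
plane, where a theorem of Hartshorne and Schlesinger \cite{HS} applies.

Section one sets up these operations. In section two we join a class of
multiple lines, of arbitrary degree, to curves in a double plane. Section
three studies general embeddings, and leaves only sextics in $\PP^3$ and
septics in $\PP^4$ and $\PP^3$. These occupy sections four and five. The main
theorem is deduced in section six.

The ground field $k$ is algebraically closed, of characteristic zero except in
the last assertion of theorem \ref{main}. A {\it curve} is a locally
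Cohen-Macaulay subscheme of pure dimension one. For a line $L$, the curve
$L^{(j)}$ is defined by $\I_L^j$. A finite algebra is {\it curvilinear} if one
element generates it, and a curve is {\it generically curvilinear} if its
general hyperplane section is curvilinear. The {\it order} of $C$ along a
component $\Gamma$ is the largest $\nu$ with $\I_C\subset\I_\Gamma^\nu$ at the
generic point of $\Gamma$.

\section{Preliminaries}

In this section we fix notation and describe the families to be used. Our
starting point is the following result of \cite{HS}.

\begin{ther}\label{double}
The curves of degree $d$ and genus $g$ contained in a fixed double plane
$2H\subset\PP^3$ form a connected subset of $H_3(d,g)$.
\end{ther}

\begin{defn}{\em
A curve is {\it standard} if its connected component in $H_n(d,g)$ contains a
curve lying in a double plane of some $\PP^3\subset\PP^n$.}
\end{defn}

All these double planes are projectively equivalent, so the standard curves
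fill at most one connected component. It is therefore enough to find a
standard curve in each irreducible component.

Put $m=n-1$ and take coordinates $x_1,\dots,x_m,z,w$. Let
$\Lambda=\{z=w=0\}$ and $L=\{x_1=\dots=x_m=0\}\cong\PP^1$. We write
$R=k[x_1,\dots,x_m]$, $V=R_1$ and $\fm=(x_1,\dots,x_m)$. If a curve $C$ misses
$\Lambda$, then projection $\pi:C\ra\PP^1$ is finite and flat, and
$E=\pi_*\cO_C$ is a bundle of algebras of rank $d$, generated by the sections
$x_i\in H^0(E(1))$. Its fibre $E_t$ is the affine coordinate ring of a
hyperplane section $Z_t$ of $C$. We identify sheaves on $C$ with their direct
images. Subcurves of $C$ correspond to ideals of $E$ which are subbundles. An
$E$-module which is invertible on $\PP^1$ is a line bundle on some line of
$\PP^n$, since the $x_i$ act on it by linear forms in $z,w$. For a bundle $B$
on $\PP^1$, the notation $B\geq a$ means that all its summands have degree at
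least $a$.

Let $P_t^j\subset E_t$ be spanned by the monomials of degree $\leq j$, and put
$P_t=P_t^1$. Then $G_t=\bigoplus P_t^j/P_t^{j-1}$ is a graded quotient of $R$.
Denote its Hilbert function by $h(t)=(1,h_1(t),h_2(t),\dots)$. We will use
Macaulay's bound: if $h_j\leq j$, then $h_{j+1}\leq h_j$. We will also use the
fact that if $h_j=h_{j+1}=1$, then the relations of degree $j$ are the
forms in the ideal generated by a hyperplane of $V$. This holds because a form
whose partial derivatives are proportional is a power of a linear form.

\begin{prop}\label{weights}
Give the $x_i$ positive integer weights $\omega_i$, and let $F_j\subset E$ be
generated by the monomials of weight $\leq j$. Suppose that for each $j$ the
dimension of the image of $F_j$ in $E_t$ is independent of $t$. Then $C$
specializes to a curve supported on $L$ whose algebra is
$\bigoplus F_j/F_{j-1}$.
\end{prop}
\begin{pf}
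The $F_j$ are subbundles, so the Rees algebra $\bigoplus F_js^j$ is locally
free on $\PP^1\times{\mathbb A}^1$. The sections $s^{\omega_i}x_i$ generate it
and define the family.
\end{pf}

\begin{prop}\label{surj}
Let $D\subset C$ be curves and $Q=\I_D/\I_C$. The kernels of the surjections
$\I_D\ra Q$ define an irreducible family of curves containing $C$.
\end{prop}
\begin{pf}
The surjections form an open subset of a vector space. The resulting structure
sheaves are extensions of $\cO_D$ by $Q$. Thus they are Cohen-Macaulay and
have a fixed Hilbert polynomial.
\end{pf}

If $\varphi:\I_D\ra Q$ defines $C$ and $\psi\in\Hom(\I_D,Q)$, then to
{\it perturb $C$ by $\psi$} is to replace $\varphi$ by $\varphi+s\psi$ with
$s\in k$ general. We will often have $D\supset L^{(2)}$, with $Q$ a line bundle
of degree $\geq-2$ on $L$. We can then perturb by maps $\I_L^2\ra Q$. Since
$\I_L^2/\I_L^3=R_2\otimes\cO_L(-2)$, these take arbitrary values on $R_2$ at
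any given point of $L$.

\begin{rmk}\label{general}{\em
We use two kinds of general position.

(a) Let $\Sigma$ be a constructible subset of the total space of a globally
generated bundle on $\PP^1$. If $\Sigma$ has codimension $\geq2$, a general
section misses it. If $\Sigma$ is irreducible of codimension one, a general
section meets it in finitely many points, which avoid any prescribed proper
closed subset of $\Sigma$. We say that they are general points of $\Sigma$.

(b) A curve is {\it general} if it lies in a sufficiently small dense open
subset of an irreducible component of $H_n(d,g)$. We take this subset to miss
the other components. We also take it so small that each of the finitely many
constructible conditions considered below holds on all of it or on none of it.
The $(n+1)$-tuples of sections of $\cO_C(1)$ which embed $C$ form an
irreducible variety. So for a general curve we may assume that $\Lambda$ is
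general and that the {\it embedding is general}, meaning that
$(x_1,\dots,x_m)$ is general in $H^0(E(1))^m$.}
\end{rmk}

\section{Elementary Multiple Lines}

In this section we show that the multiple lines arising from most of our
degenerations are standard. An ideal of $R$ is identified with the ideal sheaf
it generates on $\PP^n$.

\begin{defn}{\em
A curve $C$ is {\it elementary} if $\fm\fa\subset\I_C\subset\fa$ for some
homogeneous $\fm$-primary ideal $\fa\subset R$.}
\end{defn}

Call the algebra of the curve defined by such an $\fa$ {\it constant}. Then
$C$ is elementary when its algebra is constant modulo an ideal killed by
$\fm$.

\begin{prop}\label{elem}
Every elementary curve is standard.
\end{prop}
\begin{pf}
We may assume $d\geq2$. Let $g_i$ be minimal generators of $\fa$, of degrees
$d_i$. Then $C$ is given by a surjection from $\bigoplus\cO_L(-d_i)g_i$ onto a
bundle $Q$, with kernel $K$. If $Q$ or $K$ is zero, then $C$ is defined by an
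ideal of $R$, and we take for $\fa$ the ideal obtained by adjoining a socle
element to it. So we may assume that $Q$ and $K$ are nonzero.

We first reduce to $\rank Q=1$. Suppose that $\rank K\geq2$ and that $d_1$ is
the least degree. For general forms $\alpha_i(z,w)$ of degree $d_i-d_1$, the
elements $g_i+\alpha_ig_1$ with $i>1$ still generate $Q$. Indeed, they fail to
do so at $t$ only if the linear form annihilating them vanishes on $K_t$, a
condition of codimension at least two. Hence there is a surjection onto $Q$
which kills $g_1$, and by proposition \ref{surj} we may pass to it. Repeating
this with the remaining generators, we reach an ideal
$$\fb+\Big(\sum\alpha_ig_i\Big).$$
Here $\fm\fa\subset\fb\subset\fa$, the $g_i$ now form a basis of $\fa/\fb$, and
the $\alpha_i$ are forms in $z,w$ with no common zero. When the degree of the
sum is fixed, such tuples $(\alpha_i)$ form an irreducible family, and one of
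them has at most two nonzero entries. Changing $\fa$, we may thus assume that
$\dim\fa/\fb=2$ and $Q=\cO_L(a)$.

Next degenerate $\fb\subset\fa$ to their initial ideals in general coordinates.
In this family $\fa_s/\fb_s$ is a free $k[s]$-module on two homogeneous
generators and is killed by $\fm$. Keeping the two coefficients $\alpha_i$
fixed therefore gives a flat family of curves. Generic initial ideals are
strongly stable \cite[15.9]{E}. So we may assume that $\fa$ is monomial, and
that for some variable $y$ the set $B$ of monomials outside $\fa$ satisfies
\begin{equation}\label{stable}
x_iv\in B\ \Longrightarrow\ yv\in B.
\end{equation}

We use induction on the number of elements of $B$ which are not powers of $y$.
Call the minimal generators of $\fa$ corners, and let $y^p$ be the corner which
is a power of $y$. By (\ref{stable}), the elements of $B$ have degree $<p$.
Again by (\ref{stable}), among the other corners there is one of largest degree
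of the form $g=xy^j$, with $x\neq y$ a variable.

Suppose that $v\neq1$ is maximal for divisibility among the monomials of $B$
prime to $y$, and that $u=vy^i\in B$ with $i$ maximal. Then
$B'=(B\setminus\{u\})\cup\{y^p\}$ is again the complement of a monomial ideal
and satisfies (\ref{stable}). There are two cases.

If $\deg g<-a$, then only $y^p$ has nonzero image in $Q$. So $C$ is defined by
the monomial ideal with complement $B\cup\{y^p\}$. Either $C$ is planar, or we
can choose $u$ as above. Then $C$ is elementary with respect to $B'$, with a
quotient of rank one, and induction applies.

If $\deg g\geq-a$, there is a surjection onto $Q$ which kills all corners but
$y^p$ and $g$. Passing to it, we have $\I_C=\fb+(\alpha y^p+\beta g)$, where
$\fb$ is monomial with complement $B\cup\{y^p,g\}$. The last generator has
degree $a+p+\deg g\geq p$. If $B$ contains no monomial prime to $y$ other than
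$1$ and $x$, then $x^2$ and all the $x_i\neq x,y$ vanish on $C$, and $C$ lies
in a double plane. Otherwise choose $u$ as above with $v\neq x$. It divides
neither $y^p$ nor $g$, so it is in the socle of $R/\fb$. The ideals
$$\fb+(\alpha y^p+\beta g+\gamma u),$$
with $\alpha,\beta,\gamma$ having no common zero, define an irreducible family
of curves containing $C$. As $\deg u<p$, this family has a member with
$\alpha=0$. That member is elementary with respect to $B'$, with a quotient of
rank one, and induction applies again.
\end{pf}

\begin{cor}\label{test}
Suppose that for some weights and some $j$, the monomials of weight $<j$ are
independent in every $E_t$, and those of weight $\leq j$ span every $E_t$. Then
$C$ is standard.
\end{cor}
\begin{pf}
The limit in proposition \ref{weights} is elementary, with $\fa$ generated by
the monomials of weight $\geq j$.
\end{pf}

\begin{cor}\label{six}
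Let $m=2$ and $d=7$, and call the variables $x,y$.\\
(a) If $1,y,y^2,y^3,x,xy$ are independent in every $E_t$, then $C$ is
standard.\\
(b) If $h_1(t)=h_2(t)=2$ for all $t$, and the quadratic relation $q$ of $G_t$
does not depend on $t$, then $C$ is standard.
\end{cor}
\begin{pf}
Give $y,x$ the weights $1,2$. The six monomials are those of weight $<4$. If
their span contained $y^4,xy^2,x^2$, it would be stable under $x$ and $y$,
which is impossible. So (a) follows from corollary \ref{test}. In (b), choose
$y$ not dividing $q$. The cubic relations of $G_t$ are $qR_1$, or $\xi R_2$ for
a linear factor $\xi$ of $q$. Hence $y^2,xy$ are independent and $y^3\neq0$ in
$G_t$, and (a) applies.
\end{pf}

\begin{cor}\label{top}
Let $D\subset C$ be curves with $\I_L^3\subset\I_D\subset\I_L^2$, such that
$M=\I_D/\I_C$ is a line bundle on $L$.\\
(a) If $\deg M\geq-2$ and $\rank\I_D/\I_L^3\geq2$, then $C$ is standard.\\
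(b) If $\I_C$ is homogeneous in the $x_i$, with $M$ the piece of degree three
of $E$, then $\deg M\geq-3$. In case of equality $C$ is standard.
\end{cor}
\begin{pf}
(a) The summands of $\I_D/\I_L^3\subset R_2\otimes\cO_L(-2)$ have degree
$\leq-2$, so this bundle surjects onto $M$. The resulting curve is elementary
with $\fa=\fm^2$.

(b) $M$ is a quotient of $R_3\otimes\cO_L(-3)$. If its degree is $-3$, the
cubic relations form a fixed hyperplane $J\subset R_3$. Then $C$ is elementary,
with $\fa$ generated by $J$, $\fm^4$ and the quadrics $q$ such that
$qR_1\subset J$.
\end{pf}

\section{General Embeddings}

In this section we compare a curve with its complete linear series. Let
$W\subset E$ be the sum of the summands of degree $\geq-1$, and $W_+$ the sum
of those of degree $\geq0$. Put $r=\rank W$ and $\overline W=W/W_+$, a sum of
copies of $\cO(-1)$. The bundle $W(1)$ is globally generated and
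$H^0(W(1))=H^0(E(1))$.

The summands of $E/W$ have degree $\leq-2$. Hence $W_+W\subset W$, and
multiplication induces a map $\Sym^2\overline W\ra E/W$, given by a constant
matrix into the summands $\cO(-2)$. It follows that $W^2$ is a subbundle and
that $W^2/W\cong\cO(-2)^e$ for some $e$.

\begin{prop}\label{small}
If $d\leq7$ and $r\leq m+1$, then $C$ is standard.
\end{prop}
\begin{pf}
We may take the embedding general. Suppose first that $e\geq2$ and
$d-r-e\geq2$. Then $\rank\overline W\geq2$, which forces $d=7$, $e=2$ and
$W=\cO\oplus\cO(-1)^2$. So $C$ lies in a $\PP^3$ and corollary \ref{six}(b)
applies. In all other cases $e\leq1$ or $W^2$ has corank $\leq1$. Since $W$
generates every fibre of $E$, all the $W^j$ are then subbundles, and $W^3=E$ if
$e\geq2$.

Assume that $m\geq r$ or that $W_+=\cO$. Then $1,x_1,\dots,x_m$ generate $W$.
With all weights equal to one, $C$ specializes to the algebra
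$\bigoplus W^j/W^{j-1}$. Its ideal $W_+/\cO$ is killed by $\fm$, and the
quotient is constant in degrees $\leq2$. If $e\leq1$, this quotient is constant
in all degrees by Macaulay's bound. If $e\geq2$, the piece of degree three is
the last one, and is also killed by $\fm$. Either way the limit is elementary.

There remains the case $m=r-1$, $W_+\neq\cO$. Now $1,x_1,\dots,x_{m-1}$ generate
a subbundle $P'\subset W$ of corank one which maps onto $\overline W$. From
$W=P'+W_+$ and $W_+W\subset W$ we get $P_t'^{\,j}+W_t=W_t^j$. Thus
$P_t'^{\,j}$ is all of $W_t^j$ if it contains $W_t$, and is a hyperplane in
$W^j_t$ otherwise.

The line bundle $(W/P')(1)$ has positive degree, so $x_m(t)\in P'_t$ for a
nonempty finite set $T$ of points $t$. For $t\in T$ the space $P'_t$ generates
$E_t$. Moreover, by remark \ref{general}(a), $(t,P'_t)$ is then a general pair
consisting of a point and a hyperplane of $W_t$ containing $1$. Let $c\geq2$
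be the least integer such that $W_t\subset P_t'^{\,c}$ for a general pair. Give
$x_m$ weight $c$ and the other variables weight one. For $j<c$, semicontinuity
shows that $F_j=P'^{\,j}$ has corank one in $W^j$ at every point. For $j\geq c$
we have $F_j=W^j$ at every point, using $x_m$ outside $T$ and $P'^{\,c}$ on
$T$. So proposition \ref{weights} applies.

In the limit, $W/P'$ is an ideal in weight $c$ killed by $\fm$. The quotient is
$$\cO\oplus P'/\cO\oplus W^2/W\oplus\cdots,$$
which is constant in degrees $\leq2$. If $e\leq1$ or $c\leq3$, the limit is
elementary as before. Otherwise $c=4$ and $W^2\neq W^3=E$, so that
$(d,r,e)=(7,4,2)$. At a general point the algebra generated by $x_1,x_2$ then
has Hilbert function $(1,2,2,1,1)$. Its cubic relations are the multiples of a
linear factor of the constant quadratic relation. Hence the quotient is
constant, and the limit is again elementary.
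\end{pf}

If $r\geq m+2$ and the embedding is general, then $h_1(t)=m$ for all $t$. When
$d=m+2$, the curve is therefore standard by corollary \ref{test}. For larger
$d$ we must understand the sections with $h_2(t)=1$.

\begin{prop}\label{ideal}
Let $A$ be a finite algebra generated by a subspace $U$ containing $1$. Suppose
that $U_0=\{a\in U: aU\subset U\}$ is a hyperplane in $U$, and let $K$ be the
annihilator of $U/U_0$ in $U_0$. Then $U_0=k\oplus K$, the space $K$ is an
ideal of $A$, and $A/K$ is curvilinear.
\end{prop}
\begin{pf}
$U_0$ is a subalgebra and acts on the line $U/U_0$ by a character with kernel
$K$. By lying over, $KA\neq A$. As $KU\subset k\oplus K$, this forces
$KU\subset K$. So $K$ is an ideal, and $A/K$ is generated by any element of
$U\setminus U_0$.
\end{pf}

\begin{prop}\label{collinear}
Assume that $r\geq m+2$, that $d\geq m+3$ and that the embedding is general.
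Suppose that $h_2(t)=1$ for some $t$.\\
(a) If $r<d$, then $W=\cO\oplus Q\oplus\cO(-1)$, where $Q$ is the ideal of a
plane curve $D\subset C$ of degree $d-r+2$.\\
(b) Either $r=m+2$, or else $m=2$, $r=5$, and for general $t$ the algebra $E_t$
is the product of a curvilinear algebra and a factor $k[x,y]/(x^2,xy,y^j)$,
$j\geq2$, whose socle lies in $W_t$.
\end{prop}
\begin{pf}
At the given $t$ we have $h_2=h_3=1$, so proposition \ref{ideal} applies to
$U=P_t$. It gives an ideal $K\subset P_t$ of dimension $m-1$ with $E_t/K$
curvilinear.

(a) Let $N\subset\overline W$ be the radical of the constant pairing
$\overline W\times\overline W\ra W^2/W$. It is a proper subbundle because
$W\neq E$. The image of $K$ lies in $N_t$, so the map $V\ra(\overline W/N)_t$
has rank $\leq1$. This map is constant and general, and $m\geq2$. Hence
$\overline W/N\cong\cO(-1)$. Let $W_0\subset W$ be the inverse image of $N$.
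Applying proposition \ref{ideal} to each $W_t$, we get $W_0=\cO\oplus Q$ with
$Q$ an ideal. Since $W_0\geq-1$, we have $W=W_0\oplus\cO(-1)$. The last summand
generates $E/Q$, so $D$ is planar.

(b) For any $t$, let ${\cal K}_t$ be the variety of ideals $K\subset W_t$ of
dimension $m-1$ with curvilinear quotient. Its tangent space at $K$ lies in
$\Hom(K/K^2,E_t/K)$. As $E_t/K$ is self-injective, this space has dimension
$\dim K/K^2\leq m-1$. For a fixed $K$, the condition $K\subset P_t$ has
codimension $(m-1)(r-m-1)$. So in each fibre the condition $h_2(t)=1$ has
codimension at least $(m-1)(r-m-2)$.

Suppose $r\geq m+3$. By remark \ref{general}(a) we must have $m=2$, $r=5$, and
$\dim{\cal K}_t=1$ for general $t$. Some local factor of $E_t$ then has
infinitely many socle lines $K\subset W_t$ for which $E_t/K$ is curvilinear.
This gives the stated structure.
\end{pf}

The next two propositions deal with the two alternatives in (b).

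\begin{prop}\label{plane}
Suppose that $W=\cO\oplus Q\oplus\cO(-1)$, where $Q$ has rank $m$ and is the
ideal of a plane curve $D$ of degree $\delta\geq3$. Then $C$ is standard.
\end{prop}
\begin{pf}
Take the embedding general. After a linear change of coordinates,
$x_1,\dots,x_{m-1}$ are general sections of $Q(1)$, and $x_m=y=y_0+\eta$ with
$y_0$ fixed and $\eta\in H^0(Q(1))$ general. We have
$\I_D=(x_1,\dots,x_{m-1},f)$ with $f$ monic of degree $\delta$ in $y$. The
sections $x_1,\dots,x_{m-1}$ span a subbundle $Q'\subset Q$ of corank one.

Give $y$ weight one and the other variables weight $\delta-1$. The monomials of
weight $<\delta$ are everywhere independent. By corollary \ref{test}, it is
enough to arrange that for each $t$
\begin{equation}\label{goal}
yQ'_t\not\subset Q'_t\quad\mbox{or}\quad f(y)\notin Q'_t.
\end{equation}
If $Q'_t$ is an ideal, this holds because $Q'_t$ and $f(y)$ generate the ideal
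$Q_t$. So we need only consider the {\it critical} points, where
$yQ'_t\subset Q'_t$ and $Q'_tQ'_t\not\subset Q'_t$.

Write $Q'_t=\ker\lambda$ and put $b_\lambda(a,a')=\lambda(aa')$. For fixed
$(t,\lambda)$, the condition $yQ'_t\subset Q'_t$ is affine linear in $\eta(t)$.
If it is solvable, its codimension is the rank of $b_\lambda$ on
$Q_t\times Q'_t$, which is positive at a critical point. By remark
\ref{general}(a), there are no critical points unless this rank is one for
general $(t,\lambda)$. In that case the critical triples $(t,\lambda,\eta(t))$
have at most one component of codimension one, and it dominates the space of
pairs $(t,\lambda)$. The finitely many triples which occur are general points
of this component.

Suppose that the algebra $Q_t$ has an identity $\epsilon$ for general $t$. At a
critical point $y$ acts on $Q_t/Q'_t$ by a scalar $c$, and
$\lambda(f(y))=f(c)\lambda(\epsilon)$. For general $\lambda$ we have
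$\lambda(\epsilon)\neq0$. Adding $s\epsilon$ to $\eta(t)$ preserves criticality
and replaces $c$ by $c+s$. So (\ref{goal}) holds at a general critical triple.

Otherwise the ideal $Q_1=\{a\in Q: aQ=0\}$ is nonzero. For general
$(t,\lambda)$ we have $Q_t=Q'_t+(Q_1)_t$, so $b_\lambda$ has rank one on
$Q_t\times Q_t$. A linear space of symmetric forms of rank $\leq1$ has
dimension at most one. Hence $Q/Q_1$ is a line bundle on a line $L'$.

We claim that $\I_{L'}Q\neq0$. If not, then $L'\subset D$, because $Q_1$ is
killed by $\I_D$. This gives $Q^2=\I_DQ=0$, and there are no critical points.
Now $\I_{L'}Q\subset Q_1$ and $Q\geq-1$, so $Q_1(2)$ has a nonzero section.
Hence so does $Q_1(\delta)$. Fix such a section $\sigma$, independently of the
embedding. Then $\lambda(\sigma(t))\neq0$ at each critical point. Perturb $C$
by the map $\I_D\ra Q_1$ which kills $x_1,\dots,x_{m-1}$ and sends $f$ to
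$\sigma$. The module $Q$ and its subbundle $Q'$ do not change, so neither do
the critical points. But $f(y)$ is replaced by $f(y)+s\sigma$, and (\ref{goal})
now holds everywhere.
\end{pf}

\begin{prop}\label{thick}
A curve as in the second alternative of proposition \ref{collinear}(b) deforms
to one which is generically a local complete intersection.
\end{prop}
\begin{pf}
Only one point of a general $Z_t$ is not curvilinear. It therefore traces a
line, which we take to be $L$, and $L^{(2)}\subset C$. The annihilator $S$ of
$\I_L$ in $\cO_C$ is a bundle of rank two on $L$, contained in $W$. When
$j\geq3$, let $M$ be the kernel of $S\ra\I_L/\I_L^2=\cO_L(-1)^2$. It is a line
bundle, generically spanned by $y^{j-1}$, and $\deg M\geq\deg S+1$. We claim
that
\begin{equation}\label{claim}
\deg S\geq-4\ \mbox{ if }j=2,\qquad \deg M\geq-2\ \mbox{ if }j\geq3.
\end{equation}

Let $d>5$. The ideal $Q$ of proposition \ref{collinear}(a) has rank three and
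$Q\geq-1$. It contains $S$, since $S$ is an ideal inside $W$. So $Q/S$ is a line
bundle on a line $L'$. If $L'\neq L$, then $Q|_L$ modulo torsion has rank two
and degree $\geq-2$. It contains $S$ with colength $\leq1$, so $\deg S\geq-3$.
If $L'=L$, consider the nonzero subsheaf $\I_LQ\subset S$, which is generated
in degree two. It has rank two if $j=2$, and it lies in $M$ if $j\geq3$. In
each case (\ref{claim}) follows.

Let $d=5$, so that $E=W$. If $j=2$, then $C=L^{(2)}\cup Y$ with $\deg Y=2$. The
cokernel of $S\ra\I_L/\I_L^2$ is $J/J^2$, where $J=\I_L\cO_Y$. For a general
linear form $x$ vanishing on $L$, its length is at most that of $J/xJ$, namely
$2$. So $\deg S\geq-4$.

If $d=5$ and $j\geq3$, let $T\subset C$ be the quadruple line with generic
ideal $\I_C+\I_L^3$. The line bundle $M_2=\I_L^2/\I_T$ has degree $\geq-2$. In
case of equality $\I_T=(x^2,xy,y^3)$ for suitable linear forms $x,y$. Then $C$
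contains a plane cubic and $E$ has a quotient $\cO(-2)$, which is impossible.
So $\deg M_2\geq-1$. Now $\I_T/\I_C$ is a line bundle on a line. A general
linear form vanishing on that line induces a nonzero map $M_2(-1)\ra M$. This
proves (\ref{claim}).

If $j\geq3$, perturb the surjection onto $M$ by a general map $\I_L^2\ra M$. At
the generic point of $L$, the new ideal is the kernel of a linear form on the
generators $x^2,xy,y^{j-1}$. For $j=3$ this linear form is a nondegenerate
bilinear form, and for $j\geq4$ it is nonzero on both $x^2$ and $y^{j-1}$. In
either case the new ideal is $(xy,x^2-cy^{j-1})$ in suitable local parameters,
with $c\neq0$.

If $j=2$, then $H^0(S(2))\subset V\otimes H^0(\cO_L(1))$ has dimension
$\geq2$. So it contains a nonzero decomposable tensor $x\otimes\alpha$. Let
$M\subset S$ be the line subbundle which this section spans; it has degree
$\geq-2$. The subcurve defined by $M$ has ideal $(x,y^2)$ at the generic point
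of $L$. Perturb by a map $(x,y^2)\ra\cO_L(-2)\ra M$ which is nonzero on $y^2$.
The new curve is generically curvilinear.
\end{pf}

\begin{cor}\label{reduce}
Let $C$ be a general curve of degree $d\leq7$. If $d\leq m+3$, then $C$ is
standard. In general, either $C$ is standard, or $h_1(t)=m$ and $h_2(t)\geq2$
for all $t$.
\end{cor}
\begin{pf}
By proposition \ref{small} and the remark following it, we may assume that
$r\geq m+2$, that $d\geq m+3$, and that $h_1(t)=m$ for all $t$. A general curve
cannot satisfy the second alternative of proposition \ref{collinear}(b), by
proposition \ref{thick}. So if $h_2(t)=1$ for some $t$, then $r=m+2<d$ and
proposition \ref{plane} applies. Otherwise $h_2(t)\geq2$ for all $t$, and for
$d=m+3$ corollary \ref{test} applies with equal weights.
\end{pf}

\section{Sextics in $\PP^3$ and Septics in $\PP^4$}

In this section we treat the two cases with $d=m+4\leq7$. By corollary
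\ref{reduce}, we may assume that each $h(t)$ is $(1,m,3)$ or $(1,m,2,1)$.

\begin{prop}\label{sextic}
A general curve of degree six in $\PP^3$ is standard.
\end{prop}
\begin{pf}
Suppose first that $h_2(t)=3$ for all but finitely many $t$. Choose $y\in V$
general. At the exceptional points, $y^2,xy$ are then independent and
$y^3\neq0$ in $G_t$. Give $y,x$ the weights $2,3$. The monomials
$1,y,x,y^2,xy$ are everywhere independent, and together with $y^3,x^2$ they
span. So corollary \ref{test} applies.

If $h_2(t)=2$ for all $t$, degenerate with equal weights, and let $M$ be the
piece of degree three of the limit. By corollary \ref{top}(b) we may assume
$\deg M\geq-2$. Perturb the limit by a general map $\I_L^2\ra M$. The new curve
still contains the quintic defined by $M$, so $h_1(t)=2$ and $h_2(t)\geq2$ for
all $t$. Its general section lies on no conic, and the first case applies.
\end{pf}

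\begin{prop}\label{septic4}
A general curve of degree seven in $\PP^4$ is standard.
\end{prop}
\begin{pf}
If $h_2(t)=2$ for all $t$, degenerate with equal weights and use corollary
\ref{top}. So assume that $h_2(t)=2$ at only finitely many points, which we call
special. Let $I(t)\subset R_2$ be the space of quadratic relations of $G_t$,
and let $N(t)=I(t)^\perp$, a space of symmetric bilinear forms on $V$. Choose a
general basis $y,x,u$ of $V$.

At a special point we claim that $y^2,xy$ form a basis of $(G_t)_2$. Otherwise
the member $b$ of the pencil $N(t)$ with $b(y,y)=0$ would have $y$ in its
radical, for general $y$. All members of the pencil would then have rank one,
which is impossible. Also $y^3\neq0$ in $G_t$. These two facts verify, at the
special points, all the conditions needed below.

At the other points $I(t)$ and $N(t)$ are nets of conics. Recall that a net
consisting of singular conics has the form $\xi V$ with $\xi\in V$, or
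$\Sym^2U$ with $\dim U=2$. Orthogonality exchanges these two types. A net
containing infinitely many squares is of the second type. We distinguish three
cases according to $I(t)$ for general $t$.

{\it Case 1: $I(t)$ is of neither type.} Give $y,x,u$ the weights $2,3,4$. The
monomials of weight $<6$ are $1,y,x,y^2,u,xy$. Those of weight $6$ include $yu$
and $x^2$. So corollary \ref{test} applies provided that, for all nonspecial
$t$,
\begin{itemize}
\item no nonzero element of $I(t)$ lies in $y\langle x,y\rangle$, and
\item no nonzero $b\in N(t)$ has $b(y,V)=0$ and $b(x,x)=0$.
\end{itemize}
These are conditions on the flag $\langle y\rangle\subset\langle x,y\rangle$,
which has three parameters. In either condition a conic of rank three excludes
no flag, one of rank two excludes two flags, and one of rank one excludes a
one-parameter family. So the excluded flags have dimension $\leq1$ for general
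$t$ and dimension $\leq2$ for every $t$. A general flag therefore works for all
$t$.

{\it Case 2: $I(t)=\xi_tV$.} The general vector $y$ is proportional to no
$\xi_t$. Give $y,x,u$ the weights $2,3,3$. In every fibre, $F_4=P_t+ky^2$ has
dimension five, $F_5=P_t+yV$ has dimension six, and $F_6=E_t$. The limit is
constant modulo its pieces of weights five and six, which are killed by $\fm$.
So it is elementary.

{\it Case 3: $I(t)=\Sym^2U_t$.} The general plane $V'=\langle x,y\rangle$ is
equal to no $U_t$. Give $y,x,u$ the weights $1,1,2$. In every fibre,
$F_2=P_t+V'^2$ has dimension six and $F_3=E_t$. Let $C_0$ be the limit, $M$ its
piece of weight three, and $D\subset C_0$ the subcurve defined by $M$. At a
general point $M$ is generated by $ux$ or $uy$, so $\deg M\geq-2$.

For general $t$, the plane $\Lambda$ is general in the hyperplane containing
$Z_t$. The quadrics containing $Z_t$ cut on it conics with a common singular
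point. So a general such quadric has rank two, and the singular lines of these
quadrics coincide. Hence $U_t$ lifts to a space of affine linear functions
whose products vanish on $Z_t$. One of these functions lies in
$\langle1,x,y\rangle$, and its square is zero. Thus the single relation among
$u,x^2,xy,y^2$ in $F_2/F_1$ does not involve $u$. It follows that
$\I_L^3\subset\I_D\subset\I_L^2$, with $\I_D/\I_L^3$ of rank four. Corollary
\ref{top}(a) shows that $C_0$ is standard.
\end{pf}

\section{Septics in $\PP^3$}

In this section $m=2$ and the variables are $x,y$. We will determine the curves
for which the test of corollary \ref{six}(a) fails. Most of them contain a
multiple line whose tangent plane moves, so we study these first.

Let $C$ contain $L$, let $t$ be an affine coordinate on $L$, and let $\mu(t)$
be a nonconstant algebraic function. Near a general point $o\in L$, put
$\xi=x-\mu(t)y$, and give $\xi,y$ the weights $2,1$. Let $H$ be a general plane
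through $o$, let $Z_o$ be the part of $C\cap H$ supported at $o$, and let
$\ell\subset H$ be the line $x=\mu(o)y$.

\begin{prop}\label{moving}
Let $J\subset k[\xi,y]$ be the ideal of the lowest weight forms of the ideal of
$Z_o$.\\
(a) $J$ does not depend on $H$. The equation of $\ell$ has lowest weight form
$\xi+cy^2$, where $c\in k$ is general.\\
(b) If $\len(Z_o\cap\ell)\geq3$, then $C$ has order $\geq2$ along $L$. If
$\len(Z_o\cap\ell)\geq4$, then $J\subset(\xi,y^2)^2$ and $\len Z_o\geq6$.\\
(c) Suppose that $\len Z_o=6$, and that $\len(Z_o\cap\ell)\geq4$ or
$Z_o\subset2\ell$. Then $\I_C=(\xi,y^2)^2$ near $o$.
\end{prop}
\begin{pf}
Take $t(o)=0$. As $o$ is general, $t$ is a nonzerodivisor on the graded ring of
$\cO_{C,o}$ for the weight filtration. The equation $t-\alpha y-\beta x$ of $H$
has lowest form $t$, so $J$ is independent of $H$. On $H$ we have
$$x-\mu(0)y=\xi+\mu'(0)(\alpha+\beta\mu(0))y^2+(\mbox{weight}\geq3),$$
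which proves (a). A nonzero weighted form does not vanish on $\xi=-cy^2$ for
general $c$. So $J$ has no element of weight less than $\len(Z_o\cap\ell)$. This
gives (b), since $(\xi,y^2)^2$ is the ideal of weight $\geq4$ and has colength
six. If $Z_o\subset2\ell$, then $J$ contains $(\xi+cy^2)^2$ for general $c$,
hence contains $(\xi,y^2)^2$. In both cases of (c), equality follows from the
colength.
\end{pf}

\begin{prop}\label{7line}
Let $C$ be a curve of degree seven supported on $L$, and let $h$ be the Hilbert
function of its local ring at the generic point.\\
(a) If $h=(1,2,2,2)$, then $C$ is standard.\\
(b) Suppose that $h=(1,2,2,1,1)$ or $(1,2,1,1,1,1)$, so that the cubic leading
forms have a common linear factor $\xi$. If the plane $\xi=0$ varies along $L$,
then $C$ is standard.
\end{prop}
\begin{pf}
When $h_2=2$, the quadratic leading form spans a line subbundle
$\langle q\rangle\subset R_2\otimes\cO_L(-2)$. The ideal $(q)+\I_L^3$ defines a
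quintic $D'\subset C$.

(a) If $q$ is constant, then $C$ is elementary. Otherwise
$\deg\langle q\rangle\leq-3$. We have
$$\I_{D'}\otimes\cO_L=\langle q\rangle\oplus B,\qquad
B=(R_3\otimes\cO_L(-3))/qR_1,$$
and $C$ corresponds to a line subbundle of this sum which projects
nontrivially to $\langle q\rangle$. Its degree is thus $\leq-3$. The line
subbundles of that degree form an irreducible family. Since $B\geq-3$ has rank
two, one of them lies in $B$. The corresponding curve is elementary with
$\fa=\fm^3$.

(b) The form $\xi$ spans a line subbundle of $\I_L/\I_L^2$ with quotient
$\cO_L(a)$, where $a\geq0$. Filter $E$ by the saturations of the powers of
$\I_L$. A piece of rank one, in degree $j$, receives a nonzero map from
$\cO_L(ja)$, so it has degree $\geq ja$. Let $M$ be the last piece and $D$ the
sextic which it defines. We first note a criterion.
\begin{quote}
$(*)$ If the sections of $D$ have $h_2(t)\geq2$ for all $t$, and $h_2(t)=3$ for
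general $t$, then $C$ is standard.
\end{quote}
Indeed, finitely many sections of $D$ lie on a conic. Each of these conics is
unique, and is a quadratic form in $x,y$ because $D\supset L^{(2)}$. A general
map $\I_L^2\ra M$ is nonzero on all of them. After perturbing by it, no section
of $C$ lies on a conic, and corollary \ref{test} applies with equal weights.

Let $h=(1,2,1,1,1,1)$. The algebra of $D$ is then $\geq-1$, so $r=6$ for $D$.
Since $H^1(M(1))=0$, a general embedding of $C$ induces a general embedding of
$D$. Proposition \ref{collinear}(b) shows that $D$ has $h_2(t)\geq2$ for all
$t$. In suitable parameters, the algebra of a general section of $D$ is
$k[\xi,y]/(\xi y,\xi^2-\gamma y^4,y^5)$. For general $c$ it is spanned by the
monomials of degree $\leq2$ in $\xi+cy^2$ and $y$. So the same is true for a
general pair of elements, and $(*)$ applies.

Let $h=(1,2,2,1,1)$, and take $\Lambda$ general. As $D\supset D'$, the sections
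of $D$ have $h_2(t)\geq2$. By $(*)$ we may assume that a general plane section
of $D$ lies on a conic. This must be the conic $q(o)=\ell\ell'$ containing the
section of $D'$, where $\ell$ is the line in the plane $\xi=0$. Apply
proposition \ref{moving} to $D$.

Suppose that $q$ is not a square. Then $(\xi+cy^2)y\in J$ for general $c$, so
$y^3\in J$. In the algebra of the section, the ideal of weight $\geq4$ is
spanned by $\xi^2$. Thus $y^3$ is a multiple of $\xi^2$. This is absurd, because
$y^3$ spans the cube of the maximal ideal and $\xi^2$ does not lie in that cube.

So $q=\xi^2$, and proposition \ref{moving}(c) gives
$\I_D=(\xi^2)+\xi\I_L^2+\I_L^4$. The generators $\xi^2$ and $\xi y^2$ give
$$\I_D/(\I_L\I_D+\I_L^4)=\cO_L(-2a-4)\oplus\cO_L(a-2).$$
Since $\deg M\geq4a$, a general map from this bundle to $M$ is surjective. It
defines a curve with $h=(1,2,2,2)$. Now use (a) and proposition \ref{surj}.
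\end{pf}

Let $Z\subset\PP^2$ be a finite scheme, and consider a flag $p\in\Lambda$ with
$\Lambda$ a line missing $Z$. Take affine coordinates $x,y$ on the complement
of $\Lambda$ such that the lines $y=\mbox{const}$ pass through $p$. Call the
flag {\it bad} if $1,y,y^2,y^3,x,xy$ are dependent on $Z$. This does not depend
on the choice of coordinates.

\begin{prop}\label{flags}
Let $Z\subset\PP^2$ have length seven and lie on no conic. In any irreducible
family of bad flags of dimension $\geq2$, the point $p$ lies on a fixed line
$\ell$ such that
\begin{equation}\label{secant}
\len(Z\cap\ell)\geq4,\quad\mbox{or}\quad\len(Z\cap2\ell)\geq6,\quad
\mbox{or}\quad Z\subset3\ell.
\end{equation}
In particular $\len(Z\cap\ell)\geq3$.
\end{prop}
\begin{pf}
The point $p$ is not constant in the family. The cubics containing $Z$ form a
net. A bad flag gives a member $(\alpha+\beta y)x=b(y)$ of the net, with
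$\deg b=3$.

Suppose that $(\alpha,\beta)\neq0$ for a general flag of the family. The cubic
is then reduced, it has a double point at $p$, and $\Lambda$ lies in its tangent
cone there. So each cubic arises from finitely many flags, and a general member
of the net arises. By Bertini's theorem, $p$ moves on a curve in the base locus.
Since $Z$ lies on no conic, this curve is a line $\ell$. The scheme residual to
$\ell$ in $Z$ lies on a net of conics and is not collinear, so it has length
three. Hence $\len(Z\cap\ell)=4$.

Otherwise $Z$ lies on three lines through $p$, counted with multiplicity. Let
$p$ move on an irreducible curve $\gamma$ in the locus which it sweeps. Let $j$
be the multiplicity of $\gamma$ among the three lines for general $p$, so that
$j=0$ if $\gamma$ is not a line. Each of the other lines meets $Z$ in at most
one point $o$, and turns about $o$ as $p$ moves. If its multiplicity is $i$,
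then the $i$th power of the maximal ideal of $o$ vanishes on $Z$ there, because
the $i$th powers of infinitely many linear forms span all forms of degree $i$.
So the scheme residual to $j\gamma$ in $Z$ has length at most $6,3,1,0$ for
$j=0,1,2,3$ respectively. Thus $j>0$, and $\gamma$ is a line satisfying
(\ref{secant}). As $\gamma$ was arbitrary, $p$ sweeps only this line.

The last assertion follows from $\len(Z\cap j\ell)\leq j\len(Z\cap\ell)$.
\end{pf}

\begin{prop}\label{list}
Let $C\subset\PP^3$ have degree seven. Suppose that $h_1(t)=2$ and
$h_2(t)\geq2$ for all $t$ in a general pencil, and that a general plane section
lies on no conic. Then $C$ is standard, or $C$ is one of the following:\\
(a) a curve supported on two skew lines, of order $\geq2$ along one of them;\\
(b) a union $L^{(2)}\cup L'^{(2)}\cup L''$ or $L^{(3)}\cup L'$, for lines
$L,L',L''$;\\
(c) the union of a line and a sextuple line with generic ideal $(\xi,y^2)^2$,
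where the plane $\xi=0$ varies.
\end{prop}
\begin{pf}
By corollary \ref{six}(a), we may assume that for a general flag
$p\in\Lambda\subset\PP^3$ there is a plane $H\supset\Lambda$ in which the flag
is bad. Choose an irreducible family $\Sigma$ of such triples $(p,\Lambda,H)$
dominating the five-dimensional space of flags. For general $\Lambda$ and each
$H\supset\Lambda$, only finitely many $p$ are bad, because a general $y$ makes
$y^2,xy$ independent and $y^3$ nonzero in $G_t$. Hence $\Sigma$ dominates the
space of planes, with fibres of dimension $\geq2$.

By proposition \ref{flags}, a general plane $H$ therefore contains a line $\ell$
satisfying (\ref{secant}) for $Z=C\cap H$. These lines move in an irreducible
family of dimension $\geq2$, and they sweep out $\PP^3$, since they contain $p$.
We argue according to the number of points in the support of $Z\cap\ell$.

Suppose that $\ell$ contains two points $o,o'$ of $Z$, on components
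$\Gamma,\Gamma'$ of $C_{\rm red}$. Then $\ell$ is a general secant joining
$\Gamma$ to $\Gamma'$, and $\Gamma\cup\Gamma'$ is not planar. There is no third
point of $Z$ on $\ell$. Otherwise $\Gamma$ and $\Gamma'$ would lie on one cone
with vertex at that point, so their general tangent lines would meet, and
$\Gamma\cup\Gamma'$ would be planar. (This is the usual trisecant lemma.)

For the same reason, the plane spanned by $o'$ and the tangent line at $o$
varies with $o'$. So $\ell$ has a general normal direction at $o$, and likewise
at $o'$. It follows that $\len(Z\cap\ell)=\nu+\nu'$, where $\nu\geq\nu'$ are the
orders of $C$ along $\Gamma$ and $\Gamma'$. A component of order $\nu$ has
multiplicity at least $\nu(\nu+1)/2$. If $\nu+\nu'\geq4$, the degree forces
$(\nu,\nu')=(3,1)$ or $(2,2)$ with $\Gamma,\Gamma'$ skew lines, and we get (a)
or (b).

Let $(\nu,\nu')=(2,1)$, so that $\len(Z\cap2\ell)\geq6$ or $Z\subset3\ell$. If
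$Z$ is supported at $o$ and $o'$, we get (a). Otherwise $Z_o$ has length four
and lies in $2\ell$. Then the square of a general linear form is a leading form
of $Z_o$. This is impossible, since $Z_o$ has Hilbert function $(1,2,1)$.

Now suppose that $\ell$ meets $Z$ at one point $o$. By (\ref{secant}),
$\len Z_o\geq4$, so $o$ lies on a multiple line, supported on $L$ say. If the
order along $L$ is three, then either $C=L^{(3)}\cup L'$, or $C$ is elementary
with $\fa=\fm^3$.

Let the order be at most two. As $\len(Z\cap\ell)\geq3$, the direction of $\ell$
is a zero of the leading forms of degree $\leq2$. So there are finitely many
possibilities at each $o$ for the plane spanned by $L$ and $\ell$. This plane
varies with $o$, because the lines sweep out $\PP^3$. We may therefore apply
proposition \ref{moving}. It shows that the order is two, that
$\len Z_o\geq6$, and that we have (c) if $\len Z_o=6$.

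Finally let $\len Z_o=7$. Then $C$ has one of the three Hilbert functions of
proposition \ref{7line}, and it remains to see that the plane $\xi=0$ varies in
case (b) of that proposition. For this it is enough that $\ell$ lie in that
plane. If $h=(1,2,1,1,1,1)$, this holds because $\xi$ is the only common factor
of the quadratic leading forms. If $h=(1,2,2,1,1)$ and $\ell$ does not lie in
the plane, then $\ell^4\neq0$ in $\cO_Z$. This gives $\len(Z\cap j\ell)\leq j+2$
for $j=1,2,3$, contrary to (\ref{secant}).
\end{pf}

\begin{prop}\label{septic3}
A general curve of degree seven in $\PP^3$ is standard, unless it is as in
proposition \ref{list}(a).
\end{prop}
\begin{pf}
By corollary \ref{reduce} we may assume that $h_1(t)=2$ and $h_2(t)\geq2$ for
all $t$. There are three possibilities for the general $h(t)$.

Let it be $(1,2,2,1,1)$. Then $h(t)$ is constant, and we may degenerate with
equal weights. The cubic relations of the limit have a common factor $\xi$. If
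$\xi$ varies, proposition \ref{7line}(b) applies. If $\xi=x$ is constant, the
limit is elementary with $\fa=(x^2,xy,y^5)$.

Let it be $(1,2,2,2)$. We use Strano's lifting argument \cite{St}, in the form
of the Socle Lemma of Huneke and Ulrich \cite{HU}. This says that, in
characteristic zero, if $N$ is a finitely generated graded module over a
polynomial ring and multiplication $N(-1)\ra N$ by a general linear form has a
nonzero kernel in degree $j$, then the cokernel has a nonzero socle element of
degree $<j$. Take $N=H^1_*(\I_C)$, and let $Z$ be a general plane section. If
the conic containing $Z$ did not lift to a quadric containing $C$, then
$H^1_*(\I_Z)$ would have a socle element of degree $\leq1$. The ideal of $Z$
would then have a minimal syzygy of degree $\leq4$. But its only generator of
degree $\leq3$ is the conic. So $C$ lies on a quadric, and corollary
\ref{six}(b) applies.

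Let it be $(1,2,3,1)$. We must exclude (b) and (c) of proposition \ref{list}.
The curves in (b) depend on at most $12$ parameters, whereas every irreducible
component of $H_3(d,g)$ has dimension at least $4d$ \cite[\S12]{H4}.

In case (c), let $\cO_L(a)$, $a\geq0$, be the quotient of $\I_L/\I_L^2$ by
$\xi$. Let $M\subset\cO_C$ be the line bundle on $L$ generically spanned by
$y^3$. The corresponding ideal of the sextuple line has degree $\geq3a$.
Multiplying by a general linear form vanishing on the other line gives
$\deg M\geq3a-1\geq-1$. Perturb by a general map $\I_L^2\ra M$. At the generic
point of $L$, the relation $\xi^2=0$ becomes $\xi^2=cy^3$ with $c\neq0$, while
$\xi$ still kills the square of the maximal ideal. Now no minimal generator of
the maximal ideal has square zero. So the new curve is not of type (c), and $C$
was not general.
\end{pf}

\section{The Hilbert Scheme}

We now collect the results of the previous sections.

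\begin{ther}\label{main}
Let $n\geq3$ and $d\leq7$, and let $k$ have characteristic zero. Then
$H_n(d,g)$ is connected for every $g$ for which it is nonempty. For $d\leq4$
this holds in every characteristic.
\end{ther}
\begin{pf}
By theorem \ref{double}, it suffices to show that a general curve $C$ of any
irreducible component is standard. Corollary \ref{reduce} does this for
$d\leq n+2$. The remaining pairs $(n,d)$ are $(3,6)$, $(4,7)$ and $(3,7)$. The
first two are propositions \ref{sextic} and \ref{septic4}. In particular, the
theorem holds for $d\leq6$.

Let $(n,d)=(3,7)$. Being generically curvilinear is an open condition, and the
curves of proposition \ref{list}(a) do not satisfy it. So by proposition
\ref{septic3}, every generically curvilinear curve is standard. By the same
proposition, we may assume that $C$ is a disjoint union of curves
$C_i\in H_3(d_i,g_i)$, $i=1,2$, with $d_i\leq6$.

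Each $H_3(d_i,g_i)$ contains a generically curvilinear curve. Indeed, by
\cite{H2} either it consists of plane curves, or $g_i\leq\binom{d_i-2}{2}$. In
the second case we may take the multiple line with ideal
$$(x^2,\ xy,\ y^{d_i},\ \beta x-\alpha y^{d_i-1}),$$
where $\alpha,\beta$ are coprime forms in $z,w$ and
$\deg\alpha=\binom{d_i-2}{2}-g_i$.

Consider the triples $(C_1',C_2',\gamma)$ in
$H_3(d_1,g_1)\times H_3(d_2,g_2)\times{\rm PGL}_4$ such that $C_1'$ and
$\gamma C_2'$ are disjoint. They form an open set with nonempty irreducible
fibres over the connected product of the two Hilbert schemes. So this open set
is connected. The unions $C_1'\cup\gamma C_2'$ thus join $C$ to a generically
curvilinear curve, and $C$ is standard.

For $d\leq4$ we have $d\leq m+2$, so only proposition \ref{small} and the remark
following it are needed. In this range the characteristic was used only to
obtain (\ref{stable}). But $B$ has at most three elements, so (\ref{stable})
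holds for any monomial initial ideal and a suitable variable $y$.
\end{pf}

\begin{rmk}{\em
We do not decide connectedness for $d\geq8$, and we do not claim that seven is
the best bound. Propositions \ref{elem}, \ref{collinear} and \ref{plane} hold
in every degree. In degree eight, however, the powers $W^j$ can fail to be
subbundles for curves not on a quadric, and the six monomials of corollary
\ref{six} no longer span a hyperplane in $E_t$. This suggests two questions.\\
(1) Is $H_n(8,g)$ connected for all $n$ and $g$?\\
(2) Does theorem \ref{main} hold for $5\leq d\leq7$ in positive
characteristic?}
\end{rmk}

\end{document}
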